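\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\PP^2}
\newcommand{\CPv}{\PP^{2\vee}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lk}{lk}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

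\title{Twistor lines and discriminant loci in the flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32L25, 14M15; Secondary: 53C28, 14N10}
\keywords{Twistor space, flag manifold, twistor line, discriminant locus}

\begin{abstract}
Algebraic surfaces in the flag manifold are examined relative to its twistor
fibration over $\CP$. The largest number of twistor fibers in an integral
non-real surface of bidegree $(a,b)$ is shown to lie between $2ab$ and $47ab$.
This replaces the bound $a^2+ab+b^2-1$ of Altavilla, Ballico, Brambilla and
Salamon by one of the correct order. The maximum is found exactly in five
bidegrees, beginning with $8$ for $(2,2)$. The discriminant locus of every
integral non-real surface of bidegree $(1,1)$ is then determined up to
homeomorphism. For a smooth surface it is a torus with $0$, $1$ or $2$ pinches,
as those authors conjectured. Singular surfaces give three further types.
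\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the position of an algebraic surface $S$ in the flag
manifold $\FF\subset\CP\times\CPv$ relative to the twistor projection
$\pi\colon\FF\to\CP$. Two invariants of this position were studied by
Altavilla, Ballico, Brambilla and Salamon \cite{ABBS}. One is the number $N(S)$
of fibers of $\pi$, or twistor lines, contained in $S$. The other is the
discriminant locus of $\pi|_S$. We improve their results on both.

For $1\le a\le b$, let $M(a,b)$ be the maximum of $N(S)$ over integral non-real
surfaces of bidegree $(a,b)$. By \cite[Corollary 8.3]{ABBS},
\begin{equation}\label{old}
M(a,b)\le a^2+ab+b^2-1.
\end{equation}
Altavilla, Ballico and Brambilla \cite{ABB1} later used Miyaoka's inequality to
obtain a bound of roughly $6ab$ for \emph{smooth} surfaces with $a,b\ge3$, and
they investigated bidegree $(1,d)$ in \cite{ABB2}. We allow arbitrary
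singularities.

Section \ref{prelim} fixes notation. In Section \ref{conics} we show that a
surface either contains $O(ab)$ smooth curves of bidegree $(1,1)$, or is swept
out by them. In the second case the counting of twistor lines reduces to the
counting of zeros of a polynomial in $z$ and $\bar z$, to which a recent
theorem of Lundberg, Rosen and Zhang \cite{LRZ} applies.

Section \ref{count} contains the resulting bounds. Theorem \ref{order} states
that
\[ 2ab+b-a\ \le\ M(a,b)\ \le\ (38a+7)(a+b), \]
so that $M(a,b)$ has order $ab$, uniformly in $a$ and $b$. For bidegrees of
comparable size a different argument does better. Theorem \ref{low} gives
\[ M(a,b)\ \le\ a^2+b^2+\max\{0,\,(a-2)(b-2)-2\},\qquad 2\le a\le b, \]
which is always smaller than \eqref{old}. It is attained in bidegrees $(2,2)$,
$(2,3)$, $(2,4)$, $(3,3)$, $(3,4)$, where the maxima are $8,13,20,18,25$. The
corresponding values of \eqref{old} are $11,18,27,26,36$.

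Section \ref{disc} is independent of the previous two and treats bidegree
$(1,1)$. The topology of the discriminant locus was found in
\cite[\S\S7,\,9]{ABBS} for real surfaces, for smooth surfaces defined by
diagonal matrices, and for one family with circular symmetry. That paper closes
with the conjecture that the three types seen in this family (smooth, horn and
spindle tori) account for more general surfaces with finitely many twistor
lines, as happens for quadrics in $\PP^3$ \cite{SV}. Theorem \ref{types} proves
this for all smooth surfaces. It also classifies the loci of the singular
integral surfaces, for which the list must be enlarged.

One question is left open. We prove $N(S)\le a^2+b^2$, and
$N(S)\le(4a+1)b-5a$ when $a<b$, for non-real surfaces swept out by curves of
bidegree $(1,1)$. We have not been able to decide whether these inequalities
hold for all integral non-real surfaces, and we do not expect the constant $38$
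to be optimal.

\section{Preliminaries}\label{prelim}

\subsection{Curves and surfaces}
We keep the conventions of \cite{ABBS}. Points of $\CP$ are rows, points of
$\CPv$ are columns, and an asterisk denotes conjugate transpose. Thus
$\FF=\{(p,\ell)\mid p\ell=0\}$, with projections $\pi_1,\pi_2$ to the factors,
and
\[ \pi(p,\ell)=p^*\times\ell,\qquad j(p,\ell)=(\ell^*,p^*). \]
A surface $S$ has bidegree $(a,b)$ if its equation has degree $a$ in $p$ and
$b$ in $\ell$. It is \emph{real} if $j(S)=S$. Set
\[ H_m=\{pm=0\},\qquad {}_qH=\{q\ell=0\},\qquad L_{q,m}=H_m\cap{}_qH. \]
The curves $L_{q,m}$ with $qm\ne0$ are the smooth connected curves of bidegree
$(1,1)$, and have normal bundle $\Oo(1)\oplus\Oo(1)$ \cite[\S3]{ABBS}. We call
them \emph{conics}. One has $j(L_{q,m})=L_{m^*,q^*}$, and the twistor line over
$q$ is $L_q=L_{q,q^*}$. Every twistor line of $S$ also lies in $j(S)$, which
has bidegree $(b,a)$.

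\subsection{Polynomials}
We say that $f\in\CC[z,w]$ has \emph{type} $(a,b)$ if it has degree $a$ in $w$
and $b$ in $z$, and we put $f^*(z,w)=\overline{f(\bar w,\bar z)}$. A
\emph{root} of $f$ is a solution $z\in\CC$ of $f(z,\bar z)=0$. It is
\emph{simple} if $|f_z|\ne|f_w|$ at $(z,\bar z)$, that is, if the curves $f=0$
and $f^*=0$ meet transversally there. Simple roots persist under small changes
of $f$. If $f$ and $f^*$ are coprime, B\'ezout's theorem on
$\PP^1\times\PP^1$ allows at most $a^2+b^2$ roots. We shall also use

\begin{theorem}[Lundberg, Rosen and Zhang \cite{LRZ}]\label{lrz}
A polynomial of type $(a,b)$ with $a<b$ and with finitely many roots has at
most $(4a+1)b-5a$ distinct roots.
\end{theorem}

\section{Conics in a surface}\label{conics}

In this section $S$ is an integral surface of bidegree $(a,b)$, with
$1\le a\le b$. We call $S$ \emph{ruled} if it contains infinitely many conics.

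\subsection{Surfaces that are not ruled}
We adapt the flecnode method of Salmon and Cayley for lines in $\PP^3$. See
\cite{Ko} for that method, and \cite{GZ} for a version for other families of
space curves. The point here is to keep track of the two degrees separately.

\begin{proposition}\label{flec}
If $S$ is not ruled, then it contains at most $(38a+7)(a+b)$ conics.
\end{proposition}

\begin{proof}
We use the affine chart of $\FF$ given by
\[ \ell=(1,x,y)^\vee,\qquad p=(-x-ty,\,1,\,t). \]
After a projective transformation, each of the finitely many conics in $S$
meets the chart in a curve on which $x$ is non-constant. The equation
$s(x,y,t)$ of $S$ has degree at most $a+b$ in $y$ and at most $a$ in $t$.

For a tangent vector $(\xi,\eta,\tau)$ at $(x,y,t)$, let
$\vartheta=\xi+t\eta$ be the value of the form $p\,d\ell$. If
$\vartheta\ne0$, put $\kappa=\eta\tau/\vartheta$ and consider the curve
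\begin{equation}\label{param}
h\longmapsto\Big(x+\xi h,\ y+\eta h,\ t+\frac{\tau h}{1-\kappa h}\Big).
\end{equation}
Along it, $x+ty$ changes by $(\vartheta+y\tau)h/(1-\kappa h)$. Hence $p$ and
$\ell$ each describe a line once, and \eqref{param} is a conic. Conversely,
$p\,d\ell$ does not vanish on a conic $L_{q,m}$, because $p\ne q$ there. A
conic is determined by its two projections, and so by one tangent vector.
Therefore \eqref{param} gives all the conics through $(x,y,t)$.

Let $Q_k(\xi,\eta,\tau)$ be the term of degree $k$ in the Taylor expansion of
$s$ at $(x,y,t)$. The coefficients of $h,h^2,h^3$ in the restriction of $s$ to
\eqref{param} are
\[ s_1=Q_1,\qquad s_2=Q_2+\kappa\tau s_t,\qquad
s_3=Q_3+\kappa\tau\,\partial_tQ_1+\kappa^2\tau s_t. \]
They vanish if and only if the ternary forms
\begin{align*}
G_1&=s_1=Q_1,\\
G_3&=\vartheta s_2=\vartheta Q_2+\eta\tau^2s_t,\\
G_4&=\vartheta(s_3-\kappa s_2)
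   =\vartheta Q_3+\eta\tau(\tau\,\partial_tQ_1-Q_2)
\end{align*}
vanish. These have degrees $1,3,4$, so their resultant $R(x,y,t)$ has degrees
$12,4,3$ in their respective coefficients. Thus $R$ has degree at most
$19(a+b)$ in $y$ and at most $12a+7(a+1)=19a+7$ in $t$. It vanishes on every
conic in $S$. If it does not vanish identically on $S$, then B\'ezout's theorem
in a general plane $x=x_0$ bounds the number of conics by
\[ (a+b)(19a+7)+19a(a+b)=(38a+7)(a+b). \]

Suppose instead that $R$ vanishes on $S$. At a general point of $S$, both $s_t$
and $s_y-ts_x$ are non-zero, since they are the derivatives of $s$ along the
fibers of $\pi_2$ and $\pi_1$, and $a,b\ge1$. At such a point no common zero of
the $G_i$ has $\vartheta=0$: the equation $G_3=0$ would give $\eta\tau=0$, and
then $G_1\ne0$. So on some open set $U$ of smooth points of $S$ we can choose,
holomorphically in $u\in U$, a conic $\Psi(u,\cdot)$ of the form \eqref{param}
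with
\[ \Psi(u,0)=u,\qquad s\circ\Psi=O(h^4). \]
Then $d(s\circ\Psi)=O(h^3)$. As $ds\ne0$, the Jacobian determinant of $\Psi$ is
$O(h^3)$. For fixed $u$, this determinant represents $\nu_1\wedge\nu_2$, where
$\nu_1,\nu_2$ are the global sections of the normal bundle of the conic
obtained by varying $u$. Being a section of $\Oo_{\PP^1}(2)$ with a triple
zero, $\nu_1\wedge\nu_2$ vanishes identically. Hence $\Psi$ has constant rank
$2$ near $h=0$, and its image is locally $U$. All the conics $\Psi(u,\cdot)$
then lie in $S$, contrary to hypothesis.
\end{proof}

\subsection{Ruled surfaces}
Surfaces swept out by conics were used in \cite[\S5]{ABB1} to produce real
surfaces with infinitely many twistor lines. In the non-real case we have

\begin{theorem}\label{ruled}
If $S$ is ruled and not real, then $N(S)\le a^2+b^2$. If moreover $a<b$, then
$N(S)\le(4a+1)b-5a$.
\end{theorem}

\begin{proof}
We may assume $N(S)\ge2$. There is an irreducible closed curve
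$\Gamma\subset\CP\times\CPv$ whose general member $L_{q,m}$ is a conic, and
whose members have union $S$. Incidence is a closed condition, so a conic that
meets infinitely many members of $\Gamma$ meets them all. In particular, this
applies to any conic in $S$ that does not belong to $\Gamma$.

Twistor lines are pairwise disjoint. So if one twistor line of $S$ is not in
$\Gamma$, then none is, and a general member of $\Gamma$ meets them all. The
intersection points are distinct and lie in $j(S)$, which does not contain that
member. Thus $N(S)\le a+b$, which implies both inequalities.

Assume now that all the twistor lines of $S$ belong to $\Gamma$. We claim that
exactly one member passes through a general point of $S$. Otherwise a general
member would meet infinitely many others, and so any two members would meet,
whereas two twistor lines do not. A general fiber $\pi_2^{-1}(\ell)$ meets $S$
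in $a$ points, and it meets a conic $L_{q,m}$, in one point, exactly when
$q\in\ell$. Hence the pullback of $\Oo_{\CP}(1)$ to $\Gamma$ has degree $a$.
Similarly, that of $\Oo_{\CPv}(1)$ has degree $b$.

Let $\rho\colon\CP\times\CPv\dashrightarrow\PP^1\times\PP^1$ be the product of
the projections from points $c\in\CP$ and $c'\in\CPv$. For general $(c,c')$, it
is defined on $\Gamma\cup j(\Gamma)$ and is injective on the set of twistor
lines of $S$. Moreover, $\rho(\Gamma)\ne\rho(j(\Gamma))$. Indeed, as $S$ is not
real, there is a point $(q,m)\in j(\Gamma)\setminus\Gamma$. For general $c$,
only finitely many $(q',m')\in\Gamma$ have $q'$ on the line joining $c$ to $q$,
and none of these has $m'=m$. A general $c'$ separates each such $m'$ from $m$.

The pairs $(c,c^*)$ are Zariski dense, so we may take $c'=c^*$. In suitable
unitary coordinates, $\rho$ is then given by $z=q_1/q_0$ and $w=m_1/m_0$, with
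$q_0\ne0$ for every $L_q\subset S$. The curve $\rho(\Gamma)$ has an irreducible
equation $f$ of type $(a/k,b/k)$, where $k=\deg\rho|_\Gamma$. The equation of
$\rho(j(\Gamma))$ is $f^*$, so $f$ and $f^*$ are coprime. The twistor lines of
$S$ give distinct roots of $f$. The result follows from B\'ezout's theorem and
Theorem \ref{lrz}, both bounds being largest for $k=1$.
\end{proof}

\section{The number of twistor lines}\label{count}

\subsection{Collinear configurations}
Our examples contain twistor lines that lie over the line $q_2=0$ of $\CP$.
Consider the map
\begin{equation}\label{quot}
\FF\dashrightarrow\PP^1\times\PP^1,\qquad
(z,w)=(-\ell_0/\ell_1,\,-p_0/p_1),
\end{equation}
which is defined off two curves. Its fiber over $(z,w)$ is a dense open subset
of $L_{q,m}$, where $q=(1,z,0)$ and $m=(1,w,0)^\vee$. This is a conic unless
$1+zw=0$, and a twistor line if $w=\bar z$. So if $f$ is irreducible of type
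$(a,b)$ and not proportional to $f^*$, its pullback defines an integral
non-real ruled surface of bidegree $(a,b)$, with a twistor line for each root
of $f$.

Polynomials in $z,\bar z$ attaining the B\'ezout bound go back at least to
Wilmshurst \cite{W}. The following elementary construction is enough for us.

\begin{proposition}\label{lower}
For $1\le a\le b$ we have $M(a,b)\ge2ab+b-a$. If $b-a\le2$, then
$M(a,b)\ge a^2+b^2$.
\end{proposition}

\begin{proof}
It suffices to find a polynomial of type at most $(a,b)$ with the stated number
of simple roots. A general small perturbation of it has type $(a,b)$, is
irreducible, and is not proportional to its conjugate.

Suppose that $f$ has type at most $(a,b)$ and $N$ simple roots, where now $a$
and $b$ may be zero. We construct a polynomial of type at most $(a+1,b+1)$ with
$N+2(a+b+1)$ simple roots. After a perturbation, $f_0(x)=f(x,x)$ has degree
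$a+b$ and is coprime to $\bar f_0$. In particular it has no real zero. Let $P$
be a real polynomial of degree $2(a+b+1)$ with distinct real zeros, and write
\[ P=U\bar f_0+Vf_0,\qquad \deg U,\ \deg V\le a+b+2. \]
Choose $g$ of type at most $(a+1,b+1)$ with $g(x,x)=i(U+\bar V)(x)$. Then
$\Im(g/f)=P/|f_0|^2$ on the real axis. For small real $\varepsilon$, the
polynomial
\[ \tfrac1{2i}(z-w)f+\varepsilon g \]
has a simple root near each simple root of $f$. Near the real axis its roots
are given by
\[ \Im z+\varepsilon\Re(g/f)=0,\qquad \Im(g/f)=0, \]
and the implicit function theorem supplies a simple one near each zero of $P$.

Both $2ab+b-a$ and $a^2+b^2$ increase by $2(a+b+1)$ in this step. Starting from
$f=1$ if $a=b$, and from $f=z^{b-a}-1$ otherwise, we obtain the first
assertion. It contains the second when $b-a\le1$. For $b-a=2$ we start from
\[ f=w(z^3-\tfrac14)-z^2, \]
a lens equation of type $(1,3)$ from \cite{MPW}. It has the ten roots $0$ and
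$\omega x$, where $\omega^3=1$ and $x$ is one of the three real zeros of
$x^3-x-\frac14$. These exhaust the B\'ezout number $1+9$, so they are simple.
\end{proof}

\begin{remark}
In bidegrees $(1,2)$ and $(1,3)$, these collinear examples exceed the upper
bounds stated in \cite{ABB2}. No result of that paper is used here.
\end{remark}

We can now determine the order of growth.

\begin{theorem}\label{order}
For all $1\le a\le b$,
\[ 2ab+b-a\le M(a,b)\le(38a+7)(a+b). \]
Moreover, $2ab\le M(a,b)<47ab$.
\end{theorem}

\begin{proof}
The first line follows from Proposition \ref{flec}, Theorem \ref{ruled} and
Proposition \ref{lower}. If $b\ge45a$, its right-hand side is at most
$45a(a+b)\le46ab$. If $b\le45a$, then \eqref{old} gives $M(a,b)<47ab$.
\end{proof}

\subsection{Low bidegrees}
The next lemma does not assume that $S$ is ruled.

\begin{lemma}\label{collinear}
An integral non-real surface of bidegree $(a,b)$ contains at most $a^2+b^2$
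twistor lines over any one line of $\CP$.
\end{lemma}

\begin{proof}
Take the line to be $q_2=0$. Using $p_2\ell_2=-p_0\ell_0-p_1\ell_1$, write the
equation of the surface $S$ as
\[ P_0+\sum_{i>0}p_2^iP_i+\sum_{i>0}\ell_2^iP_{-i}, \]
where the $P_i$ are forms in $(p_0,p_1;\ell_0,\ell_1)$ of bidegree at most
$(a,b)$. The twistor lines in question are invariant under
$(p_2,\ell_2)\mapsto(tp_2,t^{-1}\ell_2)$, so each summand vanishes on them.
Hence all the $P_i$ vanish at their images under \eqref{quot}. So do the
conjugate forms $P_i^*$, which play the same role for $j(S)$.

No factor is common to all the $P_i$ and $P_i^*$, since $S$ and $j(S)$ have no
common component. We can therefore choose a form of bidegree $(a,b)$ in the
ideal of the $P_i$ and a form of bidegree $(b,a)$ in the ideal of the $P_i^*$
that are coprime. They have at most $a^2+b^2$ common zeros.
\end{proof}

For other configurations we use a consequence of Hirzebruch's inequality for
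line arrangements \cite{H} (see also \cite{Ke}): if a finite subset of $\CP$ is
not collinear, then some line contains exactly two or three of its points.

\begin{theorem}\label{low}
For $2\le a\le b$,
\[ M(a,b)\le a^2+b^2+\max\{0,\,(a-2)(b-2)-2\}. \]
In bidegrees $(2,2)$, $(2,3)$, $(2,4)$, $(3,3)$ and $(3,4)$ we have
$M(a,b)=a^2+b^2$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Proposition \ref{lower}. Let
$S$ be integral and non-real, and put $N=N(S)$. By Lemma \ref{collinear}, we may
assume that the $N$ points under its twistor lines are not collinear. Choose
two of them, $q$ and $q'$, whose join contains $n\le3$ of the points.

Consider the pencil of $(1,1)$-surfaces
\[ T_t:\quad (pq^*)(q'\ell)=t\,(p\,q'^{*})(q\ell). \]
It is preserved by $j$, and its base locus is $L_q\cup L_{q'}\cup F_1\cup F_2$,
where
\[ F_1=H_{q^*}\cap H_{q'^{*}},\qquad F_2={}_qH\cap{}_{q'}H=j(F_1) \]
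are disjoint fibers of $\pi_1$ and $\pi_2$. A twistor line $L_r$ meets $F_i$
exactly when $r$ lies on the join of $q$ and $q'$. Take unit representatives
with $\gamma=q'q^*\in[0,1)$. The matrix $q^*q'-t\,q'^{*}q$ of $T_t$ has
characteristic polynomial $x\big(x^2-\gamma(1-t)x+t(1-\gamma^2)\big)$, with
distinct zeros for general $t$. So a general member $T$ is smooth
\cite[\S4.1]{ABBS}.

On $T$, the curves $L_q$ and $L_{q'}$ have a common class $L$, and the classes
$\Oo(1,0)$ and $\Oo(0,1)$ restrict to $L+F_1$ and $L+F_2$. It follows that
\[ L^2=0,\qquad L\cdot F_i=1,\qquad F_i^2=-1,\qquad F_1\cdot F_2=0. \]
Remove all copies of the four base curves from the divisors $S|_T$ and
$j(S)|_T$, and call the remainders $G$ and $G'$. Let $\alpha,\beta$ be the
multiplicities of $F_1,F_2$ in $S|_T$. Since $T$ and $j(T)$ are both general,
\[ G\sim uL+xF_1+yF_2,\qquad G'\sim uL+yF_1+xF_2, \]
where $x=a-\alpha$, $y=b-\beta$ and $u\le a+b-2$. As $x+y=G\cdot L\ge0$,
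\begin{equation}\label{GG}
\tfrac12\,G\cdot G'=u(x+y)-xy\ \le\ K-\alpha(a-2)-\beta(b-2)-\alpha\beta,
\end{equation}
where
\[ K=(a+b-2)(a+b)-ab=a^2+b^2+(a-2)(b-2)-4. \]

A component of $S\cap j(S)$ outside the base locus lies on at most one member
of the pencil, so $G$ and $G'$ have no common component. Each of the $N-n$
twistor lines of $S$ that miss the base locus meets $T$ in two distinct points
of $G\cap G'$. Thus $N\le n+\frac12G\cdot G'$.

If $a=2$, this gives $N\le K+3<a^2+b^2$. If $a\ge3$ and
$(\alpha,\beta)\ne(0,0)$, then \eqref{GG} gives $N\le K+2$, as required. The
same holds if $n=2$. Finally, let $\alpha=\beta=0$ and $n=3$. The third
collinear twistor line meets $F_1$ and $F_2$ at points of $S\cap j(S)\cap T$
outside $L_q\cup L_{q'}$. These are two further points of $G\cap G'$, and again
$N\le K+2$.
\end{proof}

\section{Discriminant loci of surfaces of bidegree $(1,1)$}\label{disc}

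Throughout this section, $S=S_A=\{(p,\ell)\in\FF\mid pA\ell=0\}$ is integral
and not real, and $n=N(S)$. We recall from \cite[\S4 and Corollary 8.4]{ABBS}
that $n\le2$ and that every eigenspace of the $3\times3$ matrix $A$ has
dimension one. If the eigenvalues are distinct, $S$ is smooth. Otherwise it has
one singular point, formed by the left and right eigenvectors of the multiple
eigenvalue. We are free to rescale $A$, to add a scalar to it, and to conjugate
it by a unitary matrix.

The discriminant locus $\Dd$ is the set of $q\in\CP$ for which $L_q\cap S$ does
not consist of two distinct points. A \emph{torus with $k$ pinches} is the
space obtained from a torus by collapsing each of $k$ disjoint parallel
essential circles to a point. The smooth, horn and spindle tori of \cite{ABBS}
correspond to $k=0,1,2$.

\begin{theorem}\label{types}
Up to homeomorphism, $\Dd$ is as follows.
\begin{enumerate}
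\item[(i)] If $S$ is smooth, $\Dd$ is a torus with $n$ pinches. For $n=0$ it is
smoothly isotopic in $\CP$ to the Clifford torus $|q_0|=|q_1|=|q_2|$.
\item[(ii)] Suppose that $A$ has exactly two distinct eigenvalues. If no
twistor line of $S$ passes through the singular point, $\Dd$ is a torus with
$n+1$ pinches. Otherwise $n=1$ and $\Dd$ is a $2$-sphere.
\item[(iii)] Suppose that $A$ has only one eigenvalue. Then either $n=0$ and
$\Dd$ is a $2$-sphere, or $n=1$ and $\Dd$ consists of two $2$-spheres joined at
a point.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

\subsection{The generic case}
For a unit row $q$, let $A_q$ be the endomorphism $p\mapsto pA(I-q^*q)$ of the
plane $q^\perp$, and let $B_q$ be its traceless part. The points $(p,\ell)$ of
$L_q$ correspond to orthogonal splittings
$q^\perp=\langle p\rangle\oplus\langle\ell^*\rangle$. Such a point lies in $S$
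exactly when $p$ is an eigenvector of $A_q$. Hence $L_q\subset S$ if and only
if $B_q=0$, and $\Dd$ is the zero set of the function $\CP\to\CC$ given by
\begin{equation}\label{Delta}
\Delta(q)=-4\det B_q=(\tr A-qAq^*)^2-4\,q\adj(A)\,q^*.
\end{equation}
Call $q\in\Dd$ \emph{special} if $L_q$ lies in $S$ or passes through a singular
point of $S$. There are finitely many special points.

\begin{lemma}\label{regular}
The function $\Delta$ is a submersion at every non-special point of $\Dd$.
These points therefore form a smooth orientable surface.
\end{lemma}

\begin{proof}
Near the point of $S$ over $q$, the equation of $S$ is quadratic in a fiber
coordinate $t$, with non-zero leading coefficient. After completing the square,
it is a non-vanishing smooth multiple of $t^2-\Delta$. Its real differential is
onto $\CC$ because $S$ is smooth there, and $d(t^2)=0$ at $t=0$.
\end{proof}

\begin{proposition}\label{generic}
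The matrices $A$ for which $S_A$ is smooth and contains no twistor line form a
connected dense open subset of $\CC^9$. For each of them, $\Dd$ is smoothly
isotopic to the Clifford torus.
\end{proposition}

\begin{proof}
For fixed $q$, the condition $B_q=0$ defines a subspace of real codimension
$6$. The union of these subspaces over $q\in\CP$ is closed and semialgebraic,
of real codimension at least $2$. The same is true of the set of matrices with
a multiple eigenvalue, and the first statement follows.

By Lemma \ref{regular}, a smooth path in this open set gives an isotopy of the
loci $\Dd$. It remains to compute one of them. Take
$A=\mathrm{diag}(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$. Then
$\adj A=\bar A$, so $\Delta=\sigma^2-4\bar\sigma$ with $\sigma=qAq^*$. As
$|\sigma|\le1$, this vanishes only for $\sigma=0$, that is, for
$|q_0|=|q_1|=|q_2|$.
\end{proof}

\subsection{Special points}
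We shall use the following standard observation. Give positive integer weights
to real coordinates centered at a special point, and let $\Delta_0$ be the part
of lowest weight $d$ in the Taylor series of $\Delta$. Suppose that $\Delta_0$
is a submersion at its zeros other than the origin. Then the pair $(\CP,\Dd)$
is locally homeomorphic to the cone on the link $\Delta_0^{-1}(0)\cap S^3$ in
$S^3$. Indeed, if $t\cdot x$ denotes weighted dilation, the functions
$t^{-d}\Delta(t\cdot x)$ on $S^3$ depend smoothly on $t\ge0$, and have $0$ as a
regular value for small $t$.

Let $\Ee\to\CP$ be the oriented rank $3$ bundle of traceless Hermitian
endomorphisms of $q^\perp$. Its class $w_2(\Ee)$ is the reduction of
$c_1(q^\perp)$, and so generates $H^2(\CP,\ZZ_2)$. If $q\in\Dd$ and $B_q\ne0$,
write $B_q=E_1+iE_2$ with $E_1,E_2\in\Ee_q$. Since $\tr B_q^2=0$, the vectors
$E_1,E_2$ are orthogonal and of equal length, so they determine an oriented
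orthonormal frame of $\Ee_q$. For a circle $K$ in the link of a special point,
let
\[ \varepsilon(K)\in\pi_1(SO(3))=\ZZ_2 \]
be the class of this frame along $K$, relative to a trivialization of $\Ee$
around the point.

\begin{definition}
A special point is \emph{odd} if $\Dd$ is locally the cone on a link of two
circles $K_1,K_2$, and $\lk(K_1,K_2)+\varepsilon(K_i)$ is odd for $i=1,2$.
\end{definition}

\begin{lemma}\label{line}
Let $L_q\subset S$. Then the scalar $A_q$ is an eigenvalue of $A$. If this
eigenvalue is multiple, $L_q$ passes through the singular point and is the only
twistor line in $S$. If it is simple, $L_q$ contains no singular point and $q$
is odd.
\end{lemma}

\begin{proof}
We may assume that $q=(1,0,0)$ and $A_q=0$, so that
\[ A=\begin{pmatrix}\lambda&u\\ v^*&0\end{pmatrix} \]
with rows $u,v\in\CC^2$. The characteristic polynomial is
$x(x^2-\lambda x-uv^*)$, and the left and right null vectors of $A$ have first
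coordinate zero. So if $0$ is a multiple eigenvalue, the singular point lies on
$L_q$. Conversely, if a singular point $(p,\ell)$ lies on $L_q$, the multiple
eigenvalue is $pAp^*/|p|^2=0$. For a second twistor line $L_{q'}\subset S$, the
scalars $A_q$ and $A_{q'}$ agree, since both equal $pAp^*$ for a unit vector
$p\perp q,q'$. Two disjoint lines cannot both contain the singular point, and
the assertion about a multiple eigenvalue follows.

If $0$ is simple, rescale $A$ so that $uv^*=1$. At the point $[1:z]$, with
$z\in\CC^2$, formula \eqref{Delta} reads
\begin{equation}\label{local1}
(1+|z|^2)^2\Delta=(\lambda|z|^2-uz^*-zv^*)^2
+4(1+|z|^2)\big(|z|^2-(uz^*)(zv^*)\big).
\end{equation}

Suppose first that $u\ne v$. The quadratic part of \eqref{local1} is
$\Lambda^2+4|z|^2$, where
\[ \Lambda=uz^*-zv^*=\Re\big((u-v)z^*\big)+i\Im\big((u+v)z^*\big). \]
The real and imaginary parts of $\Lambda$ are orthogonal linear forms on
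$\RR^4$, of norms $|u-v|>0$ and $|u+v|=\sqrt{|u-v|^2+4}>2$. The equations
$\Lambda=\pm2i$ therefore cut out two circles in $S^3$ transversally. These lie
on opposite sides of the hyperplane $\Im\Lambda=0$, so they have linking number
$0$.

Suppose next that $u=v$. We may take $u=(1,0)$, and $\lambda\notin\RR$ because
$A$ is not Hermitian. Write $z=(x+iy,z_2)$, and give $y$ weight $1$ and $x,z_2$
weight $2$. Then $\Delta_0=(\lambda y^2-2x)^2+4|z_2|^2$, whose zeros are given
by
\[ 2x=y^2\Re\lambda,\qquad 2|z_2|=y^2|\Im\lambda|. \]
They are regular away from the origin. The link again consists of two circles,
separated by the hyperplane $y=0$.

It remains to show that $\varepsilon=1$ on each circle. If $u$ and $v$ are
multiples of $(1,0)$, then $A$ is invariant under $z_2\mapsto e^{i\theta}z_2$,
and the circles are orbits. This action turns $\Ee_q$ through one full
rotation, and the frame is equivariant, so $\varepsilon=1$. This covers the
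case $u=v$.

For $u\ne v$ we deform to the invariant case. Trivialize the planes $[1:z]^\perp$
by their last two coordinates. The compression of $A$ is then
$-(z^*u+v^*z)+O(|z|^2)$. Its linear term is not scalar for any $z\ne0$. For a
scalar value would be zero, as one sees by compressing to $z^\perp$. Then
$u=cz$ and $v=-\bar cz$ with $-c^2|z|^2=1$, which forces $u=v$. Thus
$\varepsilon$ can be computed from the traceless part of the linear term on the
circles $\Lambda=\pm2i$, and is locally constant in $(u,v)$. The parameter set
$\{uv^*=1,\ u\ne v\}$ is a copy of $SL(2,\CC)$ with a $3$-sphere removed. It is
connected and contains invariant pairs, so $\varepsilon=1$ throughout.
\end{proof}

If $S$ is singular, we can place the singular point at
$\big((0,0,1),(1,0,0)^\vee\big)$, over $q=(0,1,0)$, and assume that
\begin{equation}\label{sing}
A=\begin{pmatrix}0&a&b\\0&\mu&c\\0&0&0\end{pmatrix},\qquad ac-b\mu\ne0.
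\end{equation}
The inequality says that $A$ has rank $2$. There is only one eigenvalue exactly
when $\mu=0$, and $L_q\subset S$ exactly when $b=0$.

\begin{lemma}\label{node}
If $b\mu\ne0$, then $q$ is odd. If exactly one of $b,\mu$ vanishes, then $\Dd$
is locally the cone on one circle. If both vanish, it is locally the cone on
two circles.
\end{lemma}

\begin{proof}
At the point $[X:1:\bar Y]$, with $r=|X|^2+|Y|^2$, we have
\[ (1+r)^2\Delta=(\mu r-aX-cY-bXY)^2-4(ac-b\mu)XY(1+r). \]
The quadratic part is the complex quadratic form $(aX-cY)^2+4b\mu XY$, of
discriminant $-16b\mu(ac-b\mu)$. If $b\mu\ne0$, the link is a Hopf link. In
this case $B_q\ne0$, so the frame extends over the cone and $\varepsilon=0$ on
both circles. Hence $q$ is odd.

If $b\mu=0$, then $ac\ne0$, and $U=aX+cY$, $V=aX-cY$ are coordinates. The
expression above becomes
\[ V^2+2U(bXY-\mu r)+(bXY-\mu r)^2-(U^2-V^2)r. \]
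Put $k=(|a|^{-2}+|c|^{-2})/4$. The parts of lowest weight are as follows.
\[ \begin{array}{c|c|c}
 &\text{weights of }U,V&\Delta_0\\ \hline
b\ne0=\mu&2,\,3&V^2+bU^3/(2ac)\\
b=0\ne\mu&2,\,3&V^2-2k\mu\,U|U|^2\\
b=0=\mu&1,\,2&V^2-k\,U^2|U|^2
\end{array} \]
Each has the form $V^2-g(U)$ with $g(U)\ne0$ for $U\ne0$, so its non-zero zeros
are regular. The winding numbers of $g$ are $3,1,2$, and the links accordingly
have $1,1,2$ components.
\end{proof}

\subsection{The global picture}

\begin{proof}[Proof of Theorem \ref{types}]
By Lemmas \ref{line} and \ref{node}, the non-special points are dense in $\Dd$.
They are regular zeros of $\Delta$, so they persist when $A$ is perturbed.
Hence $\Dd$ is a Hausdorff limit of the tori of Proposition \ref{generic}, and
is non-empty and connected.

Let $e$ be the number of distinct eigenvalues of $A$. The fiber of
$\pi_1\colon S\to\CP$ is a line over each left eigenvector and a point
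elsewhere, so $\chi(S)=3+e$. Computing instead with $\pi$ gives
\[ \chi(S)=2\big(3-\chi(\Dd)\big)+\big(\chi(\Dd)-n\big)+2n. \]
Therefore
\begin{equation}\label{chi}
\chi(\Dd)=n+3-e.
\end{equation}
Let $\widetilde\Dd$ be the closed orientable surface obtained by separating the
two branches at each special point whose link has two circles.

Suppose first that $A$ has the form \eqref{sing} with $b\mu=0$. By Lemma
\ref{line} there is only one special point, and $n$ is $1$ or $0$ according as
$b$ is zero or not. If exactly one of $b,\mu$ vanishes, $\Dd$ is a connected
closed surface with $\chi=2$, and so a sphere. If both vanish, $\widetilde\Dd$
has at most two components and $\chi(\widetilde\Dd)=4$, so it consists of two
spheres. This proves (iii) and the last part of (ii).

In the remaining cases all the special points are odd. Their number $k$ is $n$
in case (i) and $n+1$ in case (ii). By \eqref{chi}, $\chi(\Dd)=k$ and
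$\chi(\widetilde\Dd)=2k$. Proposition \ref{generic} deals with $k=0$, so let
$k\ge1$. Form the connected graph with a vertex for each component of
$\widetilde\Dd$ and an edge for each special point.

We claim that no vertex has degree one. Such a vertex would give a closed
surface $\Dd'\subset\Dd$ containing a single special point, and meeting the
union $\Dd''$ of the other components only there. Let $K',K''$ be the
corresponding circles of the link, and let $d\in\ZZ_2$ be the degree of $\Dd'$
in $\CP$. The function $\Delta$ has an even number of zeros on a general line,
so $\Dd''$ also has degree $d$ modulo $2$. Hence
\[ \lk(K',K'')\equiv[\Dd']\cdot[\Dd'']\equiv d\pmod2. \]
On the other hand, $\Ee$ is framed on $\Dd'$ away from the special point, so
\[ \varepsilon(K')=\langle w_2(\Ee),[\Dd']\rangle=d. \]
This contradicts the fact that the point is odd, and proves the claim.

Every vertex thus has degree at least two, and there are at most $k$ vertices.
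Since $\chi(\widetilde\Dd)=2k$, there are exactly $k$, each is a sphere, and
each has degree two. The graph is a cycle, which means that $\Dd$ is a torus
with $k$ pinches.
\end{proof}

\begin{remark}
Every case of Theorem \ref{types} occurs. For (i), see
\cite[Corollary 9.7]{ABBS}. The cases with $b\mu=0$ are read off from
\eqref{sing}. Finally, take $a=c=0$, $\mu=1$ and $b\ne0$ in \eqref{sing}. By
Lemma \ref{line} and its proof, the twistor lines correspond to the planes
spanned by $(0,1,0)$ and a unit vector $(p_0,0,p_2)$ with $bp_0\bar p_2=1$.
There are $0$, $1$ or $2$ such planes according as $|b|<2$, $|b|=2$ or $|b|>2$.
In particular, the surface $p_1\ell_1+3p_0\ell_2=0$ has a torus with three
pinches as its discriminant locus.
\end{remark}

\end{document}
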